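\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,indentfirst,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\tos}{\operatorname{tos}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}

\title{The largest totally odd clique subdivision in a Kneser graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez (2025) proved that a Kneser graph of chromatic number $s$ contains a totally odd subdivision of $K_s$, and that for $s\ge 8$ some such graphs contain totally odd subdivisions of arbitrarily large cliques. We determine the order of the largest such clique in $KG(n,k)$, up to an absolute constant factor, for all $k\ge1$ and $n\ge 2k+1$. In particular, for $k\ge2$ it is $\Omega(s^{3/2})$, and this exponent is best possible.

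The degree $d=\binom{n-k}{k}$ gives the upper bound $d+1$. For large $k$ we characterise when this bound is attained. It is attained whenever $n\le 2.18k$, and so for every fixed chromatic number $s\ge3$. As $k$ grows, the answer is $(1-o(1))d$ for $n\le 2.37k$ and $o(d)$ for $n\ge2.38k$.
\end{abstract}

\section{Introduction}

\noindent
We consider only finite simple graphs.

Hadwiger~\cite{Had} conjectured that a graph of chromatic number $s$ must have a $K_s$ minor. Gerards and Seymour (see~\cite{JT}) proposed that the minor can even be taken to be odd. Their Odd Hadwiger Conjecture was recently disproved by K\"uhn, Sauermann, Steiner and Wigderson~\cite{KSSW}. It does hold for Kneser graphs\footnote{The vertices of the \emph{Kneser graph} $KG(n,k)$ are the $k$-subsets of $[n]=\{1,\dots,n\}$, and two of them are adjacent when they are disjoint. Lov\'asz~\cite{Lov} proved that its chromatic number is $n-2k+2$ when $n\ge 2k$.}, as shown by Steiner~\cite{Ste}, and in these graphs one can find a more restrictive structure. A subdivision of a complete graph is \emph{totally odd} if all the paths between its terminals (branch vertices) have odd length. Let $\tos(G)$ be the largest $t$ for which $G$ contains a totally odd subdivision of $K_t$, and let $\sigma(G)$ be the largest $t$ for which it contains any subdivision of $K_t$.

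Throughout the paper $G=KG(n,k)$, with $n=2k+r$ and $r\ge1$, and we write
\[
N=\binom nk,\qquad d=\binom{k+r}{k},\qquad L=\frac nk .
\]
Thus $G$ has $N$ vertices, is $d$-regular, and has chromatic number $r+2$.

Simonyi and Zsb\'an~\cite{SZ} proved that $\tos(G)\ge\chi(G)$ when $\chi(G)\ge5$ is fixed and $n$ is large. Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{EJMPQY} extended this inequality to all Kneser graphs. They also showed that $\tos(G)$ is unbounded for each fixed chromatic number at least $8$, by proving that $\tos(G)\ge(k+r)/8$ if $r\ge6$, $k\ge13$ and $2r$ divides $k-1$. All of these constructions have at most $n$ terminals.

Our main result gives the order of magnitude of $\tos(G)$ for every choice of the parameters. Set
\[
\alpha=\frac{\ln\bigl(1+(n/k^3)^{1/4}\ln L\bigr)}{\ln L}
\qquad\text{and}\qquad
f=\frac{\sqrt{nN}}{\alpha k}.
\]

\begin{theorem}\label{theo:order}
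There are absolute constants $c,C>0$ such that, for all $k\ge1$ and $n\ge2k+1$,
\[
c\min\{d,f\}\le\tos(G)\le\sigma(G)\le C\min\{d,f\}.
\]
\end{theorem}

The function $f$ changes its behaviour around $n=k^3$. For any fixed $\gamma>0$,
\[
f=\Theta\bigl(L^{1/4}\sqrt N\bigr)\ \text{ if } n\le k^{3-\gamma},
\qquad
f=\Theta\bigl(\sqrt{nN}/k\bigr)\ \text{ if } n\ge k^{3+\gamma}.
\]
For instance, $\tos(G)=\Theta(n^{(k+1)/2})$ when $k$ is fixed. The theorem also shows that the parity condition costs at most a constant factor.

When the degree is small we can say more. Clearly $\tos(G)\le d+1$, and our second result describes when equality holds. A set $\cT$ of vertices is \emph{$P_3$-convex} if no vertex outside $\cT$ has two neighbours in $\cT$.

\begin{theorem}\label{theo:exact}
There is $k_0$ such that, for all $k\ge k_0$ and $n\ge2k+1$, we have $\tos(G)=d+1$ if and only if $G$ has a $P_3$-convex set of exactly $d+1$ vertices.
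\end{theorem}

This is a condition about codes. Call a family of $k$-sets \emph{$j$-separated} if $|X\setminus Y|\ge j$ for all distinct members $X,Y$; in other words, it is a constant-weight code of Hamming distance at least $2j$. Every $(r+1)$-separated family is $P_3$-convex. Conversely, for $r\ge3$ every $P_3$-convex set other than $V(G)$ is $r$-separated (Lemma~\ref{lemma:convex}). No code is needed if we allow a small loss.

\begin{theorem}\label{theo:asymp}
For every $\eta>0$ there is $c>0$ such that $d\le c\sqrt N$ implies $\tos(G)\ge(1-\eta)d$.
\end{theorem}

The three theorems have the following concrete consequences.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}[(i)]
\item If $k$ is large enough and $2k+1\le n\le2.18k$, then $\tos(G)=\binom{n-k}{k}+1$.
\item As $k\to\infty$, we have $\tos(G)=(1-o(1))d$ for $n\le2.37k$, and $\sigma(G)=o(d)$ for $n\ge2.38k$.
\item For $k\ge2$ we have $\tos(G)=\Omega(\chi(G)^{3/2})$, with an absolute implied constant. This is tight for $k=2$.
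\end{enumerate}
\end{corollary}

Thus for every fixed $r\ge1$ and large $k$, the bound $(k+r)/8$ of~\cite{EJMPQY} can be replaced by the exact value $\binom{k+r}{r}+1$. We do not determine the leading constant when $d\ge\sqrt N$. Since our constants are not optimised, the inequality $\tos(G)\ge\chi(G)$ of~\cite{EJMPQY} is not superseded for finitely many small graphs.

For graphs with a large spectral gap, Dragani\'c, Krivelevich and Nenadov~\cite{DKN} found clique subdivisions of order close to the degree, provided that $240\lambda<d\le N^{1/5}/2$, where $\lambda$ bounds the absolute values of the non-trivial eigenvalues. No Kneser graph satisfies both inequalities: it has $\lambda/d=k/(k+r)$, and $r\ge k$ gives $d\ge\sqrt N$. Instead we route each path through a random intermediate point, an idea of Valiant and Brebner~\cite{VB}, and select disjoint paths with the Local Lemma. Similar methods have been used for routing in expanders~\cite{BFU,LRS}. Our upper bound starts from the observation, used by Erd\H os and Fajtlowicz~\cite{EF}, that each non-adjacent pair of terminals needs an internal vertex of its own. This leads to the question of how few intersecting pairs a large family of $k$-sets can have. Related questions for non-uniform families were studied by Alon and Frankl~\cite{AF} and by Hunter, Milojevi\'c, Sudakov and Tomon~\cite{HMST}. We treat ours with a container argument in the style of Kleitman and Winston~\cite{KW}.

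Section~\ref{sec:walks} contains the linking lemma on which all our lower bounds rest. Theorems~\ref{theo:exact} and~\ref{theo:asymp} are proved in Sections~\ref{sec:exact} and~\ref{sec:asymp}, Theorem~\ref{theo:order} in Section~\ref{sec:order}, and Corollary~\ref{cor} in Section~\ref{sec:cor}.

It remains to fix some notation. We write $\Gamma(X)$ for the neighbourhood of a vertex $X$, and set $\Gamma[X]=\Gamma(X)\cup\{X\}$ and $\Gamma[\cT]=\bigcup_{X\in\cT}\Gamma[X]$. We use the metric $\partial(X,Y)=|X\setminus Y|$, and \emph{spheres} always refer to this metric. A sphere of radius $j$ has $\binom kj\binom{k+r}j$ vertices, and $X,Y$ have a common neighbour exactly when $\partial(X,Y)\le r$. The pair $X,Y$ is \emph{typical} if $k/4\le\partial(X,Y)\le3k/4$. If $r\le k$, $X$ is fixed and $Y$ is uniformly random, then $\partial(X,Y)$ is hypergeometric with mean in $[k/2,2k/3]$, so Hoeffding's inequality~\cite{Hoe} gives
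\begin{equation}\label{eq:typical}
\Pr[X,Y\text{ is not typical}]\le2e^{-k/72}.
\end{equation}
Finally, if $r\ge k$, then $N/d=\prod_{i=0}^{k-1}\frac{n-i}{n-k-i}\le2^k\le d$. Hence
\begin{equation}\label{eq:dense}
d\ge2^{-k}N\quad\text{and}\quad d\ge\sqrt N\qquad\text{whenever } r\ge k.
\end{equation}

\section{Joining terminals by random walks}\label{sec:walks}

\noindent
In this section $k\ge2$ and $m=\lceil k/r\rceil$. We will join two vertices by sending each of them to one end of a random edge. The law of each half of the resulting walk depends only on its starting vertex. This reduces the construction of a subdivision to checking that the starting vertices are well spread.

Given vertices $U,R$ with $\partial(U,R)=j$, define a random walk $W_0,\dots,W_{2m}$ from $U$ to $R$ as follows. Order $U\setminus R$ and $R\setminus U$ uniformly and independently. Obtain $W_{2i}$ from $U$ by exchanging the first $\lceil ij/m\rceil$ elements of $U\setminus R$ for the first $\lceil ij/m\rceil$ elements of $R\setminus U$. Then $\partial(W_{2i},W_{2i+2})\le\lceil k/m\rceil\le r$, and we let $W_{2i+1}$ be a uniformly random common neighbour of these two vertices, independently for each $i$. When $R$ is itself uniformly random, we call this \emph{the walk from $U$}.

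\begin{observation}\label{obs:radius}
If the pair $U,R$ is typical, then for all relevant $i$,
\[
\frac{ik}{4m}\le\partial(U,W_{2i})\le\frac{3k}4,\qquad
\partial(U,W_{2i+1})\ge\frac k4,\qquad
|U\cap W_{2i+1}|\ge\partial(U,W_{2i})-r.
\]
\end{observation}

\begin{proof}
The first statement holds by definition. The set $W_{2i+1}$ avoids $U\cap R$, and it contains all but $r$ elements of $[n]\setminus W_{2i}$. This gives the other two.
\end{proof}

For the walk from $U$, let $K_s(U,W)=\Pr[W_s=W]$. Call a matrix indexed by $V(G)$ \emph{radial} if its $(U,W)$-entry depends only on $\partial(U,W)$, or equivalently if it is invariant under all permutations of $[n]$. Radial matrices are symmetric and are closed under products, so they commute. Each $K_s$ is radial and doubly stochastic, and $K_0=I$. In particular, row $U$ of $K_sK_{s'}$ is a mixture of uniform distributions on spheres about $U$. Set
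\[
H=K_1+\dots+K_{2m}\qquad\text{and}\qquad F=H+H^2.
\]
The rows and columns of $I+F$ have sum at most $(2m+1)^2$. For a matrix $M$ and a set $\cZ$ of vertices, we write $M(U,\cZ)=\sum_{Z\in\cZ}M(U,Z)$.

Now let $U\ne V$. Choose a uniformly random ordered pair $(R,R')$ of adjacent vertices. Given this pair, take independent walks $(W_s)$ from $U$ to $R$ and $(W'_s)$ from $V$ to $R'$ as above. The \emph{$(U,V)$-walk} is
\[
W_0,W_1,\dots,W_{2m},W'_{2m},\dots,W'_1,W'_0.
\]
Its length is $4m+1$, and its two halves are distributed as the walks from $U$ and from $V$. We call it \emph{good} if no vertex occupies both an even and an odd position. The edges of a good walk form a connected bipartite graph with $U$ and $V$ on opposite sides, so they contain an odd $(U,V)$-path.

\begin{lemma}\label{lemma:good}
Let $U,V$ be distinct vertices.
\begin{enumerate}[(i)]
\item The $(U,V)$-walk is good with probability at least $1/100$.
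\item Suppose $\max\{2,\eps k\}\le r\le k$ for some $\eps>0$, and let $y\in[n]\setminus U$ and $y'\in[n]\setminus V$. With probability at least some $\beta(\eps)>0$, the walk is good and we have $y\in W_s$ and $y'\in W'_s$ for every odd $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $r>2k$, then $m=1$, and the walk is good unless $U=R'$, $V=R$ or $W_1=W'_1$. This has probability at most $2/N+1/\binom rk<1/2$.

Suppose $r\le2k$, and fix $z\in U\setminus V$. With probability $k/n\ge1/4$ we have $z\in R$. In that case $z$ lies in every $W_{2i}$, in no $W_{2i+1}$ and in no $W'_{2i}$. So the walk is good provided that $z$ lies in every $W'_{2i+1}$. Given the vertices of even index, the sets $W'_{2i+1}$ are independent, and each is a uniform $k$-subset of a set that contains $z$ and has at most $k+r$ elements. They all contain $z$ with probability at least $(1+r/k)^{-m}\ge e^{-3}$. This proves~(i).

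For (ii), note that $y\ne z$. With probability at least $kr(r-1)/n^3\ge\eps^2/54$, we have $z\in R$, and each of $y,y'$ that differs from $z$ lies outside $R\cup R'$. Then $y$ is in no $W_{2i}$, and $y',z$ are in no $W'_{2i}$. Each of the $2m$ vertices of odd index must now contain at most two prescribed elements. Given the vertices of even index, these events are independent and have probability at least $1/6$ each. As $m\le2/\eps$, we are done.
\end{proof}

A \emph{frame} is a set $\cT$ of vertices together with pairwise disjoint sets $\cS_X\subseteq\Gamma(X)\setminus\cT$, for $X\in\cT$, such that $|\cS_X|$ is at least the number of non-neighbours of $X$ in $\cT\setminus\{X\}$. The members of $\cS=\bigcup_X\cS_X$ are its \emph{sources}, and we put $\cZ=\cS\cup\cT$. For distinct sources $U,V$, the $(U,V)$-walk is \emph{successful} if it is good and avoids $\cZ\setminus\{U,V\}$. We fix $\delta=10^{-6}$.

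\begin{lemma}\label{lemma:link}
The set $\cT$ of a frame is the set of terminals of a totally odd clique subdivision if either of the following holds.
\begin{enumerate}[(i)]
\item For some $\beta>0$, the walk between any two sources is successful with probability at least $\beta$, and $H^2(U,\cS\setminus\{U\})\le\beta^2/16$ for every source $U$.
\item $F(U,\cZ\setminus\{U\})\le\delta$ for every source $U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under (ii), each half of a walk meets $\cZ\setminus\{U,V\}$ with probability at most $\delta$. By Lemma~\ref{lemma:good}(i), condition (i) then holds with $\beta=1/200$. So assume (i).

To each non-adjacent pair $X,Y\in\cT$ assign a pair of sources, one in $\cS_X$ and one in $\cS_Y$, using no source twice. For each assigned pair $e$, independently, take its walk conditioned on being successful. Let $A_{ee'}$ be the event that the walks of distinct pairs $e,e'$ meet. They can only meet at vertices of positive index in both, so
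\[
\Pr[A_{ee'}]\le\beta^{-2}\sum_{U\in e,\,U'\in e'}\ \sum_WH(U,W)H(U',W)=\beta^{-2}\sum_{U\in e,\,U'\in e'}H^2(U,U').
\]
Hence $\sum_{e'\ne e}\Pr[A_{ee'}]\le1/8$ for every $e$. The event $A_{ee'}$ is mutually independent of the events that involve neither $e$ nor $e'$, and the remaining events have total probability at most $1/4$.

The Local Lemma~\cite[Lemma 5.1.1]{AS} says that all the events can be avoided if there are numbers $x_A\in[0,1)$ with $\Pr[A]\le x_A\prod_B(1-x_B)$, where $B$ ranges over the neighbours of $A$ in a dependency graph. Here $x_A=2\Pr[A]$ works. We thus obtain pairwise disjoint successful walks. Each contains an odd path between its two sources, and adding the edges to the two terminals keeps the length odd. Adjacent terminals are joined by their edge.
\end{proof}

\section{Proof of Theorem~\ref{theo:exact}}\label{sec:exact}

\noindent
A subdivision of $K_{d+1}$ in $G$ uses every edge at every terminal. A non-terminal vertex with two terminal neighbours would therefore be the middle of a subdividing path of length $2$. So the terminals of a totally odd subdivision of $K_{d+1}$ form a $P_3$-convex set. The rest of the section proves the converse.

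\subsection{When $r$ is much smaller than $k$}

Here the walks are long, but there is room to place the terminals far apart, and no hypothesis is needed.

\begin{lemma}\label{lemma:small}
There is an absolute constant $\eps\in(0,1)$ such that $\tos(G)=d+1$ whenever $r\le\eps k$.
\end{lemma}

\begin{proof}
Put $x=k/r$, which we may assume exceeds a large absolute constant. We have $x\le d\le(2ex)^r$, $m\le2x$ and $2m+1\le5x$. Since $(d+1)^2e^{-k/72}<1$, a random choice and~\eqref{eq:typical} give a set $\cT$ of $d+1$ vertices in which every pair is typical.

The ends $A,B$ of a walk of length $2i$ satisfy $|A\setminus B|\le ir$, and those of a walk of length $2i+1$ satisfy $|A\cap B|\le ir$. So every walk between distinct members of $\cT$ has length at least $x/2$. In particular, the sets $\cS_X=\Gamma(X)$ make $\cT$ a frame, with $|\cZ|=(d+1)^2$.

Fix $U\in\cS_X$. The matrix $F$ is the sum of the products $K_sK_{s'}$ with $1\le s\le2m$ and $0\le s'\le2m$. We bound the contribution of each product to $F(U,\cZ\setminus\{U\})$.

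Suppose first that $s,s'\le200$. The only members of $\cZ$ within $400$ steps of $U$ are in $\Gamma[X]$. In the sphere of radius $j\ge1$ about $U$, the proportion of vertices that lie in $\Gamma[X]$ is at most
\[
\binom rj\Big/\binom{k+r}j+\frac1d\le\frac2x.
\]
These products therefore contribute $O(1/x)$ in total.

Otherwise, as the matrices commute, we may assume that $s>200$. If the pair $U,R$ is typical, Observation~\ref{obs:radius} gives $10r\le\partial(U,W_s)\le k-10r$. A sphere of such a radius has at least $\binom k{10r}\ge(x/10)^{10r}$ vertices. By~\eqref{eq:typical}, $K_s$ is then the sum of two non-negative matrices, one with entries at most $(x/10)^{-10r}$ and the other with row sums at most $2e^{-k/72}$. Since $K_{s'}$ is doubly stochastic,
\[
K_sK_{s'}(U,\cZ)\le4(2ex)^{2r}(x/10)^{-10r}+2e^{-k/72}=O(x^{-8}).
\]
There are at most $25x^2$ such products. Altogether $F(U,\cZ\setminus\{U\})=O(1/x)$, and Lemma~\ref{lemma:link}(ii) applies.
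\end{proof}

We keep this value of $\eps$ for the rest of the paper. When $r\ge\eps k$ we have $m\le2/\eps$, so the walks have bounded length.

\subsection{When $r\ge\eps k$}

We must now work with an arbitrary $P_3$-convex set. We first show that it is a code, and then that the neighbourhood of any such code is sparse in most spheres. Infection arguments like the following one were used by Grippo, Pastine, Torres, Valencia-Pabon and Vera~\cite{GPTVV} to find the $P_3$-hull number of Kneser graphs.

\begin{lemma}\label{lemma:convex}
If $r\ge3$, then every $P_3$-convex set $\cT\ne V(G)$ is $r$-separated.
\end{lemma}

\begin{proof}
Call a $(k+1)$-set \emph{full} if all its $k$-subsets are in $\cT$. If distinct $X,Y\in\cT$ have $\partial(X,Y)<r$, then $[n]\setminus(X\cup Y)$ contains a $(k+1)$-set, which is full by convexity. Also by convexity, every $(k+1)$-set disjoint from a full one is full. The graph $KG(n,k+1)$ is connected, since $n\ge2k+3$. So all $(k+1)$-sets are full, and $\cT=V(G)$.
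\end{proof}

In the next two lemmas, $\eps k\le r\le k$, the family $\cT$ is $r$-separated, and $U$ is any vertex. We say that $X\in\cT$ is \emph{near} $U$ if $\partial(U,X)<r/2$; at most one member is near $U$. The terms $o(1)$ tend to zero as $k\to\infty$, uniformly in $r$, $\cT$ and $U$.

\begin{lemma}\label{lemma:sphere}
Fix $\gamma>0$, and let $W$ be uniform on the sphere of radius $j\ge\gamma k$ about $U$. With probability $1-o(1)$, we have $W\notin\cT$, and $W$ has no neighbour in $\cT$ except possibly the member near $U$. If also $j\le(1-\gamma)k$, then $W\notin\Gamma[\cT]$ with probability $1-o(1)$.
\end{lemma}

\begin{proof}
Let $u=\lfloor\sqrt k\rfloor$, let $Y$ be a uniform $u$-subset of $W\setminus U$, and condition on $T=W\setminus Y$. Then $Y$ is a uniform $u$-subset of $D=[n]\setminus(U\cup T)$, where $r+u\le|D|\le2k$. Since $u<r$, at most one member of $\cT$ contains $T$. Hence $W\in\cT$ with probability $o(1)$.

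A neighbour of $W$ must be disjoint from $T$. We bound the number of such members of $\cT$ as in the Johnson bound~\cite{Joh}. For each $X\in\cT$ disjoint from $T$, the set $[n]\setminus(X\cup T)$ has $r+u$ elements. Two of these sets share at most $u$ elements, because $\cT$ is $r$-separated. If there were $h=\lceil4/\eps\rceil$ of them, their union would have size at least $hr-h^2u>3k\ge n$. So fewer than $h$ members of $\cT$ are disjoint from $T$. If such a member $X$ is not near $U$, then $X\setminus U$ is a subset of $D$ with at least $r/2$ elements, and $Y$ avoids it with probability at most $(1-\eps/4)^u=o(1)$. This proves the first assertion.

If $X$ is near $U$, then $|U\setminus X|<k/2$. The set $W\cap U$ is a uniform $(k-j)$-subset of $U$, so it avoids $X$ with probability at most $2^{-(k-j)}$. This proves the second.
\end{proof}

\begin{lemma}\label{lemma:sparse}
\leavevmode
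\begin{enumerate}[(i)]
\item With probability $1-o(1)$, the walk from $U$ has the following property: if $s\ge1$ and $W_s\in\Gamma[\cT]$, then $s$ is odd and $W_s$ is adjacent to a member of $\cT$ near $U$.
\item $H^2(U,\Gamma[\cT])=o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma=\eps/8$. By~\eqref{eq:typical} and Observation~\ref{obs:radius}, with probability $1-o(1)$ we have $\partial(U,W_s)\ge\gamma k$ for all $s\ge1$, and $\partial(U,W_s)\le3k/4$ for all even $s$. Given $\partial(U,W_s)$, the vertex $W_s$ is uniform on its sphere. As $m$ is bounded, (i) follows from Lemma~\ref{lemma:sphere}.

For (ii), fix $s,s'\ge1$. Choose $W$ with law $K_s(U,\cdot)$, and then $Z$ with law $K_{s'}(W,\cdot)$. With probability $1-o(1)$, both $\partial(U,W)$ and $j'=\partial(W,Z)$ are at least $\gamma k$. Condition on such $W$ and $j'$. Then $Z\setminus W$ is a uniform $j'$-subset of $[n]\setminus W$. The latter set has at most $2k$ elements, of which at least $\gamma k$ lie in $U$ and at least $r\ge\gamma k$ lie outside $U$. By Hoeffding's inequality, both $|Z\cap U|$ and $|Z\setminus U|$ are at least $\gamma^2k/4$ with probability $1-o(1)$. The matrix $K_sK_{s'}$ is radial, so Lemma~\ref{lemma:sphere}, applied with $\gamma^2/4$, gives $K_sK_{s'}(U,\Gamma[\cT])=o(1)$. Now sum over $s$ and $s'$.
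\end{proof}

We can now finish the proof of Theorem~\ref{theo:exact}. Let $k$ be large, and let $\cT$ be a $P_3$-convex set of $d+1<N$ vertices. By Lemma~\ref{lemma:small} we may assume that $r\ge\eps k$. By Lemma~\ref{lemma:convex}, $\cT$ is $r$-separated, and this forces $r\le k$.

Set $\cS_X=\Gamma(X)\setminus\cT$. These sets are pairwise disjoint by convexity. Moreover $|\cS_X|=d-|\Gamma(X)\cap\cT|$ is exactly the number of non-neighbours of $X$ in $\cT\setminus\{X\}$. So we have a frame, with $\cZ=\Gamma[\cT]$.

For each source $U$ choose $y_U\in[n]\setminus U$. If some $X\in\cT$ is near $U$, choose $y_U\in X\setminus U$, which is possible because $U\notin\cT$. A vertex that contains $y_U$ is then not adjacent to $X$. Apply Lemma~\ref{lemma:good}(ii) with $y=y_U$ and $y'=y_V$, and Lemma~\ref{lemma:sparse}(i) to both halves of the $(U,V)$-walk. It follows that this walk is successful with probability at least $\beta(\eps)-o(1)$. By Lemma~\ref{lemma:sparse}(ii), condition (i) of Lemma~\ref{lemma:link} holds with $\beta=\beta(\eps)/2$ once $k$ is large. Hence $\tos(G)=d+1$. \qed

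\section{Proof of Theorem~\ref{theo:asymp}}\label{sec:asymp}

\noindent
Let $0<\eta<1$, and let $c$ be small. By~\eqref{eq:dense} we have $r<k$, so $c^{-2}\le N\le8^k$ and $k$ is large. By Lemma~\ref{lemma:small} we may assume that $r\ge\eps k$.

Choose vertices $X_1,\dots,X_d$ uniformly and independently. For $i\in[d]$ and $U\in\Gamma(X_i)$, put
\[
\phi(i,U)=\sum_{l\ne i}(I+F)(U,\Gamma[X_l]),
\]
and call $(i,U)$ \emph{bad} if $\phi(i,U)>\delta/2$. Given $X_i$, the expectation of $\phi(i,U)$ is at most $(2m+1)^2d(d+1)/N=O(c^2)$. By Markov's inequality, for small $c$ there is an outcome with at most $\eta^2d^2$ bad pairs. In this outcome, at least $t=\lceil(1-\eta)d\rceil$ indices $i$ occur in at most $\eta d$ bad pairs.

Take $t$ such indices. For each of them, let $\cS_{X_i}$ consist of those $U\in\Gamma(X_i)$ for which $(i,U)$ is not bad, so that $|\cS_{X_i}|\ge t$. Because of the term $I$, a vertex $U\in\cS_{X_i}$ lies in no $\Gamma[X_l]$ with $l\ne i$. Thus the chosen $X_i$ are distinct, and we have a frame.

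Let $U\in\cS_{X_i}$. The vertex $X_i$ is not near $U$, so Lemma~\ref{lemma:sparse}, applied to the family $\{X_i\}$, gives $F(U,\Gamma[X_i])=o(1)$. Hence $F(U,\cZ)\le\delta/2+o(1)\le\delta$, and Lemma~\ref{lemma:link}(ii) yields $\tos(G)\ge t$. \qed

\section{Proof of Theorem~\ref{theo:order}}\label{sec:order}

\noindent
If a proportion $p$ of the pairs among $t$ terminals intersect, then a subdivision needs about $pt^2$ internal vertices. We will see that, for large $L$, the smallest proportion compatible with $pt^2\approx N$ is of order
\[
p_0=\frac N{f^2}=\frac{\alpha^2k^2}n.
\]
We shall use the estimates
\begin{equation}\label{eq:p0}
0<\alpha\le1\qquad\text{and}\qquad L^{-1/2-2\alpha}\le p_0\le L^{-1/2-\alpha}.
\end{equation}
To check them, put $\zeta=L^{1/4}k^{-1/2}\ln L$ and $\xi=\ln(1+\zeta)=\alpha\ln L$. From $\ln L\le(L-1)/\sqrt L$ we get $1+\zeta\le L$, so $\alpha\le1$. Also $p_0=L^{-1/2}(\xi/\zeta)^2$, and $\zeta/\xi=(e^\xi-1)/\xi$ lies between $e^{\xi/2}$ and $e^\xi$. We will also use the standard bounds $L^k\le N\le(eL)^k$.

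\subsection{The upper bound}

In a family with few intersecting pairs, most members have a small subset that confines their other elements to a set of small weight. This limits the size of the family.

\begin{lemma}\label{lemma:container}
Let $0<p\le1/6$, and let $\cF$ be a family of $t\ge1$ subsets of $[n]$, each of size $k$. Suppose that at most $pt^2$ ordered pairs $(A,B)\in\cF^2$, including those with $A=B$, satisfy $A\cap B\ne\varnothing$. Then
\[
t\le3(6eL)^k(6p)^{k-\tau},\qquad\text{where }\tau=\sqrt{18pn}.
\]
\end{lemma}

\begin{proof}
Ignore the elements that lie in no member of $\cF$. Let $\mu$ be the uniform probability measure on $\cF$. Write $\cF_T$ for the family of members that meet a set $T$, and $\cF_x$ for $\cF_{\{x\}}$. Put $w_x=\mu(\cF_x)$, so that $\sum_xw_x=k$.

For a random $A\in\cF$, the expectation of $\mu(\cF_A)$ is at most $p$, and that of $\sum_{x\in A}1/w_x$ is at most $n$. By Markov's inequality, the family $\cF'$ of those $A\in\cF$ with
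\[
\mu(\cF_A)\le3p\qquad\text{and}\qquad\sum_{x\in A}1/w_x\le3n
\]
has at least $t/3$ members. By the inequality of arithmetic and geometric means,
\begin{equation}\label{eq:weight}
\prod_{x\in A}w_x\ge(3L)^{-k}\qquad\text{for every }A\in\cF'.
\end{equation}

Define $C(T)=\{x:\mu(\cF_x\cap\cF_T)\ge w_x/2\}$. Then $T\subseteq C(T)$, and
\[
\sum_{x\in C(T)}w_x\le2\sum_x\mu(\cF_x\cap\cF_T)=2k\mu(\cF_T).
\]
Given $A\in\cF'$, start with $T=\varnothing$, and add an element of $A\setminus C(T)$ to $T$ for as long as there is one. Adding $x$ increases $\mu(\cF_T)$ by more than $w_x/2$, so the final set $T$ satisfies $\sum_{x\in T}w_x\le2\mu(\cF_A)\le6p$. The Cauchy--Schwarz inequality gives
\[
|T|^2\le\Bigl(\sum_{x\in T}w_x\Bigr)\Bigl(\sum_{x\in A}1/w_x\Bigr)\le18pn=\tau^2.
\]
Moreover $A\setminus T\subseteq C(T)$, and the weights in $C(T)$ sum to at most $6pk$.

If the weights in a set sum to $s$, then the products of the weights over its $i$-subsets sum to at most $s^i/i!$. Choosing first $T$ and then $A\setminus T$, we obtain
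\[
\sum_{A\in\cF'}\prod_{x\in A}w_x
\le\sum_{0\le i\le\min\{k,\tau\}}\frac{k^i}{i!}\cdot\frac{(6pk)^{k-i}}{(k-i)!}
\le\frac{(2k)^k}{k!}(6p)^{k-\tau}\le(2e)^k(6p)^{k-\tau}.
\]
Together with~\eqref{eq:weight}, this proves the lemma.
\end{proof}

Consider now a subdivision of $K_t$ in $G$. Each intersecting pair of distinct terminals needs its own internal vertex, so at most $t+2(N-t)\le2N$ ordered pairs of terminals intersect. Put $p=10^{-5}p_0$, and suppose that $t\ge\sqrt{2N/p}$. Then Lemma~\ref{lemma:container} applies to the terminals, and $\tau\le\alpha k/2$. Since $(1/2+\alpha)(1-\alpha/2)\ge1/2$, it follows from~\eqref{eq:p0} that
\[
t\le3(6eL)^k(6\cdot10^{-5})^{k/2}p_0^{k(1-\alpha/2)}
\le3\bigl(6e\sqrt{6\cdot10^{-5}}\bigr)^kL^{k/2}<L^{k/2}\le\sqrt N,
\]
a contradiction. Hence $\sigma(G)\le500f$. As also $\sigma(G)\le d+1$, the upper bound is proved.

\subsection{The lower bound}

For $k=1$ the graph is complete, and for $r\le\eps k$ we have Lemma~\ref{lemma:small}. So assume that $k\ge2$ and $r\ge\eps k$. The next lemma turns a symmetric family with few intersecting pairs into a subdivision.

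\begin{lemma}\label{lemma:orbits}
There is an absolute constant $c>0$ with the following property. Let $p,\theta\in(0,1]$, and let $\cG$ be the disjoint union of families $\cG_1,\dots,\cG_q\subseteq V(G)$, each of which is an orbit of some group of permutations of $[n]$. Suppose that every vertex of $G$ has at least $\theta|\cG_i|$ neighbours in each $\cG_i$, and that every member of $\cG$ intersects at most $p|\cG|$ members, itself included. Then
\[
\tos(G)\ge\Bigl\lfloor c\min\bigl\{|\cG|,\ \sqrt{N/p},\ \theta N/p\bigr\}\Bigr\rfloor.
\]
\end{lemma}

\begin{proof}
Call the right-hand side $t$. A greedy choice gives a clique of at least $1/p$ vertices in $\cG$, so we may assume that $pt\ge1$. Put $g=\lceil20pt\rceil\le21pt$.

We first choose a way of sampling neighbours that spreads them over the whole graph. For $X\in\cG_i$ and $U\in\Gamma(X)$, let
\[
\nu_X(U)=\frac{|\cG_i|}{N\,|\Gamma(U)\cap\cG_i|}\le\frac1{\theta N},
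\]
and let $\nu_X(U)=0$ for $U\notin\Gamma(X)$. For every vertex $U$, the average of $\nu_X(U)$ over $X\in\cG_i$ is $1/N$. By symmetry, the total mass of $\nu_X$ is the same for all $X\in\cG_i$, so it equals $1$. Thus $\nu_X$ is a probability distribution on $\Gamma(X)$. Furthermore, if $X$ is uniform in $\cG$ and $U$ is drawn from $\nu_X$, then $U$ is uniform in $V(G)$.

Choose $X_1,\dots,X_{2t}$ uniformly and independently from $\cG$. For each $i$, draw $U_{i,1},\dots,U_{i,2g}$ independently from $\nu_{X_i}$. Put $Q=I+F$ and $\Lambda=(2m+1)^2$, and recall that $\Lambda$ is bounded by an absolute constant. Let
\[
\phi(i,a)=\sum_{(l,b)\ne(i,a)}Q(U_{i,a},U_{l,b})+\sum_lQ(U_{i,a},X_l).
\]
There are at most $4tg+2t$ terms with $l\ne i$. Each has expectation at most $\Lambda/N$, since $U_{i,a}$ is uniform and independent of the other argument. There are $2g$ terms with $l=i$. Each has expectation at most $\Lambda/(\theta N)$, as we see by conditioning on $X_i$ and on the other argument. Therefore
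\[
\mathbb E\,\phi(i,a)\le\Lambda\Bigl(\frac{84pt^2}N+\frac{2t}N+\frac{42pt}{\theta N}\Bigr)\le128\Lambda c.
\]
Call $(i,a)$ \emph{bad} if $\phi(i,a)>\delta$. For small $c$, this has probability at most $1/100$.

Discard the index $i$ if it occurs in more than $g$ bad pairs, if $X_i=X_l$ for some $l\ne i$, or if $X_i$ meets $X_l$ for more than $g$ indices $l\ne i$. These events have probability at most $1/50$, $2c$ and $1/10$, respectively. So in some outcome at least $t$ indices remain.

Let $\cT$ consist of the corresponding $X_i$, and let $\cS_{X_i}$ consist of those $U_{i,a}$ for which $(i,a)$ is not bad. Because of the term $I$ in $Q$, each such $U_{i,a}$ differs from every other $U_{l,b}$ and from every $X_l$. Hence $|\cS_{X_i}|\ge g$, and we have a frame that satisfies Lemma~\ref{lemma:link}(ii).
\end{proof}

As $\tos(G)\ge1$, the rounding in the lemma costs at most a factor of $2$. Let $L_0$ be a large absolute constant. We choose $\cG$ according to three cases.

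\medskip\noindent
$\bullet$ Suppose $L\le L_0$. Taking $\cG=V(G)$, $p=1$ and $\theta=d/N$ gives $\tos(G)=\Omega(\min\{\sqrt N,d\})$. This suffices, since $f\le L^{5/4}\sqrt N$ by~\eqref{eq:p0}.

\medskip
In the other two cases $L>L_0$ and we will have $\theta=2^{-k}$. As $\sqrt N\ge L^{k/2}\ge2^k$, this gives $\theta N/p\ge\sqrt{N/p}$ for every $p\le1$.

\medskip\noindent
$\bullet$ Suppose $L>L_0$ and $k\le L^{1/4}$. Then $\zeta\ge L^{1/8}$, so $\alpha\ge1/8$. Take $\cG=V(G)$ and $p=k^2/n$. The value $\theta=2^{-k}$ is allowed by~\eqref{eq:dense}. Since $|\cG|=N\ge\sqrt{N/p}=\alpha f$, we get $\tos(G)=\Omega(f)$.

\medskip\noindent
$\bullet$ Suppose $L>L_0$ and $k>L^{1/4}$. Then $\zeta\le L^{1/8}\ln L$, so $\alpha\le1/6$. Our sets will have a few elements in a common part of $[n]$, and all the others in a single small block. Put
\[
b=\lceil25^3p_0n\rceil,\qquad q=\lfloor n/(2b)\rfloor,\qquad k_1=\lfloor4\alpha k\rfloor,\qquad k_2=k-k_1\ge k/3.
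\]
By~\eqref{eq:p0} we have $3k\le b\le n/2$, and so $q\ge n/(4b)$. Choose disjoint sets $A,B_1,\dots,B_q\subseteq[n]$ with $|A|=\lfloor n/2\rfloor$ and $|B_i|=b$. Let $\cG_i$ consist of the sets with $k_1$ elements in $A$ and $k_2$ elements in $B_i$. These families are disjoint orbits of equal size.

Choose a random member of $\cG_i$ one element at a time. Each element is drawn from at least $2k$ candidates, so it avoids a given $k$-set with probability at least $1/2$. Thus $\theta=2^{-k}$ is allowed. The proportion of $\cG$ that a given member intersects is at most
\[
\frac{k_1^2}{|A|}+\frac1q\le48p_0+8\cdot25^3p_0,
\]
so we can take $p=2\cdot10^5p_0\le1$. Finally, using~\eqref{eq:p0} and $k_1\ge4\alpha k-1$,
\[
|\cG|\ge\binom{|A|}{k_1}\binom b{k_2}\ge(L/3)^{k_1}\bigl(25^3L^{1/2-2\alpha}\bigr)^{k_2}\ge(25/3)^kL^{(k-1)/2}.
\]
Since $25/3>5\sqrt e$ and $5^k\ge k^4>L$, this is at least $(eL)^{k/2}L^{1/2}$. As $p_0\ge1/L$, the latter is at least $\sqrt{N/p_0}=f$. Lemma~\ref{lemma:orbits} now gives $\tos(G)=\Omega(f)$, and the theorem is proved. \qed

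\section{Proof of Corollary~\ref{cor}}\label{sec:cor}

\noindent
For fixed $k$, the degree $d$ increases with $r$ and the ratio $N/d$ decreases. If $r=\rho k+O(1)$ for a fixed $\rho\in(0,1)$, then Stirling's formula gives
\begin{align*}
k^{-1}\ln N&\to(2+\rho)\ln(2+\rho)-(1+\rho)\ln(1+\rho),\\
k^{-1}\ln d&\to(1+\rho)\ln(1+\rho)-\rho\ln\rho,\\
k^{-1}\ln\tbinom kr&\to-\rho\ln\rho-(1-\rho)\ln(1-\rho).
\end{align*}

For (i), we use the Gilbert--Varshamov argument. When $r\le k/2$, at most $(r+1)\binom krd$ vertices $Y$ satisfy $\partial(X,Y)\le r$ for a given $X$. So a greedy choice gives an $(r+1)$-separated family of $d+1$ vertices as soon as $N\ge(r+1)\binom krd(d+1)$. At $\rho=0.18$, the limit of $k^{-1}\ln\bigl(N/(d^2\binom kr)\bigr)$ exceeds $0.02$. By monotonicity, the inequality holds for all $r\le0.18k$ when $k$ is large, and Theorem~\ref{theo:exact} applies.

For (ii), the limit of $k^{-1}\ln(N/d^2)$ exceeds $0.01$ at $\rho=0.37$, and it is less than $-0.005$ at $\rho=0.38$. The first statement follows from monotonicity and Theorem~\ref{theo:asymp}. For the second, \eqref{eq:p0} gives $f/d\le L^{5/4}\sqrt N/d$. This is exponentially small in $k$ when $2.38\le L\le8$. When $L>8$, it is at most $L^{5/4}(2/\sqrt L)^k=o(1)$ by~\eqref{eq:dense}. Now apply Theorem~\ref{theo:order}.

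For (iii), let $k\ge2$. Then $d\ge\binom{r+2}2\ge\chi(G)^2/4$. Also $N\ge\binom n{\min\{k,4\}}$, which gives $N/k^2=\Omega(n^2)$, and so $f\ge\sqrt{nN}/k=\Omega(n^{3/2})$. When $k=2$ we have $\alpha=\Theta(1)$ and $\chi(G)=n-2$, so $f=\Theta(\chi(G)^{3/2})$. Both statements follow from Theorem~\ref{theo:order}. \qed

\end{document}
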